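\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Uc{\mathcal{U}}
\def\eps{\varepsilon}

\begin{document}

\title{Ergodic Control of Infinite Dimensional SDEs\\ with Degenerate Noise: a Proof by Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosso, Guatteri and Tessitore proved that, for a dissipative control system in a Hilbert space with possibly degenerate noise, the vanishing discount limit gives the maximal solution of a constrained ergodic backward stochastic differential equation. We give a short proof of this theorem under the same assumptions. If one conditions on the whole path of the noise that randomizes the control, the backward equation becomes a submartingale inequality. Existence then follows from the Doob--Meyer decomposition, and maximality from the fact that a nondegenerate Gaussian measure has full support. The proof uses no penalization, change of probability, auxiliary control problem or gradient estimate.
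\end{abstract}

\section{Introduction}

This paper is concerned with the ergodic limit of discounted stochastic control problems whose state lives in a Hilbert space and whose noise may be degenerate. Our purpose is to give a simple and self-contained proof of the main result of Cosso, Guatteri and Tessitore \cite{CGT}, which describes this limit through a constrained backward stochastic differential equation (BSDE).

Ergodic BSDEs were introduced in \cite{FHT} for systems in which the control acts through the noise. The randomization method of \cite{KP}, surveyed in \cite{Fuhrman}, removes this restriction at the price of a constraint in the backward equation. It was applied to ergodic problems in \cite{CFP}, in finite dimension and with the help of viscosity solutions, and then in \cite{CGT}, in infinite dimension and by probabilistic means. Later works include \cite{GT}, on unconstrained ergodic BSDEs with a particular type of degenerate multiplicative noise, and \cite{MZ}, on ergodic dynamic programming for nondegenerate diffusions in $\R^d$. Their assumptions do not cover the present problem.

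We describe the result. The state equation and the discounted value function are
\[
dX_t=AX_t\,dt+F(X_t,u_t)\,dt+G\,dW^1_t,\qquad
v^\beta(x)=\inf_{u}\E\int_0^\infty e^{-\beta t}\ell(X^{x,u}_t,u_t)\,dt ,
\]
with $A$ and $F$ dissipative. Along a sequence of discounts tending to zero, $v^\beta-v^\beta(0)$ converges to a function $\hat v$ and $\beta v^\beta(0)$ to a number $\lambda$. Now take as control an independent Wiener process $I=a+RW^2$, and let $X$ be the corresponding state. Theorems 5.1 and 5.2 of \cite{CGT} assert that $\hat v(X)$ is the first component of the maximal solution of
\[
Y_t=Y_T+\int_t^T\big(\ell(X_s,I_s)-\lambda\big)\,ds-K_T+K_t-\int_t^TZ_s\,dW^1_s ,
\]
and that $\hat v$ is the value function of every finite horizon problem with running cost $\ell-\lambda$ and final cost $\hat v$. Here $K$ is nondecreasing. The constraint is that the solution is adapted to $(W^1,W^2)$, although no integral with respect to $W^2$ is allowed.

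The proof in \cite{CGT} first shows that the control problem is equivalent to a randomized one. It then solves penalized BSDEs on an infinite horizon, bounds their martingale terms by smoothing the coefficients and differentiating, and removes the penalization as in \cite{CFP}. Maximality is obtained by going back to finite horizon penalized equations and changing the probability, with estimates uniform in both the penalization and the discount.

We replace all these steps by one observation. Let $(\Gc_t)$ be the filtration in which the whole path of $W^2$ is known at time zero. An adapted process $Y$ solves the equation above if and only if
\[
Y_t+\int_0^t\big(\ell(X_s,I_s)-\lambda\big)\,ds\quad\text{is a $(\Gc_t)$-submartingale.}
\]
Given $\Gc_t$, the future of $I$ is a deterministic control. Thus $\hat v(X)$ is a solution because no deterministic control does better than the infimum. Conversely, for any solution, $Y_t$ does not depend on the future increments of $I$, and these have full support. The submartingale inequality therefore holds with \emph{any} constant control in place of the future of $I$. Iterating on a time grid gives maximality. The vanishing discount limit can then be taken on the value functions alone. In this way we obtain the full statement (Theorem \ref{T:main}), with strong convergence of $Z$ and $K$ in place of weak convergence along a further subsequence.

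Several ingredients come from earlier work. Dynamic programming through step controls is due to Nisio \cite{Nisio} and Krylov \cite{Krylov}. The Lipschitz bound uniform in the discount is obtained as in \cite{FHT}, and the idea of using compactness uniformly in the control is taken from \cite{CGT}. Constrained BSDEs are built from Doob--Meyer decompositions, under families of equivalent probabilities, in \cite{CKS,BPT}. The closest relative of our maximality argument is the numerical scheme of Kharroubi, Langren\'e and Pham \cite{KLP}, which optimizes over the current value of a Poisson randomization at each grid time; its convergence is proved there by PDE methods. We are not aware of an earlier use of the submartingale characterization above, or of the support argument, in the randomization method.

Section \ref{S:problems} contains the assumptions and the estimates on the state. In Section \ref{S:DP} we prove the dynamic programming principle, and in Section \ref{S:BSDE} we study the constrained BSDE. The main theorem is stated and proved in Section \ref{S:ergodic}. Section \ref{S:long} applies it to long-time asymptotics and ergodic control. No result of \cite{CGT} is used. References to its numbered statements follow the arXiv version.

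\section{Discounted and finite horizon control problems}\label{S:problems}

In this section we fix the setting, which is that of \cite{CGT}, and collect the properties of the state that we need.

\subsection{Notation and assumptions}

Let $\Xi$, $H$, $U$ be real separable Hilbert spaces. A complete probability space $(\Omega,\Fc,\P)$ carries independent cylindrical Wiener processes $W^1$ on $\Xi$ and $W^2$ on $U$. We write $(\Fc_t)$ for their augmented natural filtration, and set
\[
\Gc_t:=\Fc_t\vee\sigma(W^2_s,\ s\ge0).
\]
The process $W^1$ is a Wiener process for both filtrations. The set $\Uc$ of controls consists of all $U$-valued $(\Fc_t)$-progressively measurable processes. The norm of $L^2(\Omega)$ is denoted by $\|\cdot\|$, and $|\cdot|_{L_2}$ is the Hilbert--Schmidt norm. The following assumptions hold throughout.

\begin{itemize}
\item[({\bf A.1})] $A$ is dissipative and generates a strongly continuous analytic semigroup $(e^{tA})$ on $H$.
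\item[({\bf A.2})] $G\colon\Xi\to H$ is linear and bounded, and $|e^{sA}G|_{L_2}\le M_As^{-\gamma}$ for $s\in(0,1)$, with $\gamma\in[0,\frac12)$.
\item[({\bf A.3})] For some $\delta>0$ and $\rho\in(0,\frac12-\gamma)$, the domain of $(\delta-A)^\rho$ embeds compactly in $H$.
\item[({\bf A.4})] $F\colon H\times U\to H$ is continuous, $|F(x,a)|\le C_F(1+|x|)$, and $F(\cdot,a)$ is $L_F$-Lipschitz for every $a$.
\item[({\bf A.5})] For some $\mu>0$, $\langle F(x,a)-F(x',a),x-x'\rangle\le-\mu|x-x'|^2$ for all $x,x',a$.
\item[({\bf A.6})] $\ell\colon H\times U\to\R$ is continuous, $|\ell|\le M_\ell$, and $\ell(\cdot,a)$ is $L_\ell$-Lipschitz for every $a$.
\item[({\bf A.7})] $\phi\colon H\to\R$ is continuous with at most linear growth.
\item[({\bf A.8})] $R\colon U\to U$ is linear, of trace class, injective, and has dense range.
\end{itemize}
By ({\bf A.1}) the operators $e^{tA}$ are contractions. For $t>0$ they map $H$ boundedly into the domain of $(\delta-A)^\rho$, so they are compact by ({\bf A.3}). We put $L:=L_\ell/\mu$.

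\subsection{The state process}

Under ({\bf A.1})--({\bf A.2}) the stochastic convolution $W^A_t=\int_0^te^{(t-s)A}G\,dW^1_s$ has a version with continuous paths, and $\sup_{t\le T}|W^A_t|\in L^2(\Omega)$ for every $T$; see \cite[Chapters 5 and 7]{DZ}. We solve the state equation path by path. Given $y\in H$, a Borel map $c\colon[0,T]\to U$ and $w\in C([0,T];H)$, Picard iteration gives a unique continuous solution $\xi=\Phi(y,c,w)$ of
\[
\xi_t=e^{tA}y+\int_0^te^{(t-s)A}F(\xi_s,c_s)\,ds+w_t .
\]
For $\xi'=\Phi(y',c',w')$, Gronwall's lemma gives
\[
|\xi-\xi'|_\infty\le e^{L_FT}\Big(|y-y'|+|w-w'|_\infty+\int_0^T|F(\xi_s,c_s)-F(\xi_s,c'_s)|\,ds\Big).
\]
Hence $\Phi$ is continuous when $c$ carries the topology of convergence in Lebesgue measure, which is separable and metrizable. For $x\in H$ and $u\in\Uc$, the mild solution of the state equation is the continuous adapted process $X^{x,u}:=\Phi(x,u,W^A)$.

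\begin{Lemma}\label{L:state}
Fix $T>0$ and $x\in H$.
\begin{itemize}
\item[\rm(i)] There is $\Theta\in L^2(\Omega)$ such that $\sup_{t\le T}|X^{x,u}_t|\le\Theta$ for all $u\in\Uc$.
\item[\rm(ii)] $|X^{x,u}_t-X^{x',u}_t|\le e^{-\mu t}|x-x'|$ for all $x'\in H$, $u\in\Uc$, $t\ge0$.
\item[\rm(iii)] For each $\omega$, the set $\{X^{x,u}_T(\omega):u\in\Uc\}$ is relatively compact in $H$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By Gronwall's lemma we can take $\Theta=C_T(1+|x|+\sup_{t\le T}|W^A_t|)$.

(ii) If $\eta_t=e^{tA}\eta_0+\int_0^te^{(t-s)A}g_s\,ds$ with $g$ locally bounded, and $\theta\in\R$, then
\begin{equation}\label{energy}
e^{\theta t}|\eta_t|^2\le|\eta_0|^2+\int_0^te^{\theta s}\big(2\langle g_s,\eta_s\rangle+\theta|\eta_s|^2\big)\,ds .
\end{equation}
Indeed, for $n(n-A)^{-1}\eta$ and $n(n-A)^{-1}g$ this follows from the chain rule and the dissipativity of $A$, and we let $n\to\infty$. Now take $\eta=X^{x,u}-X^{x',u}$ and $\theta=2\mu$, and use ({\bf A.5}).

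(iii) Put $g_s=F(X^{x,u}_s,u_s)$, so that $|g_s|\le C_F(1+\Theta)$. For $0<\eps<T$,
\[
X^{x,u}_T=e^{TA}x+W^A_T+e^{\eps A}\int_0^{T-\eps}e^{(T-\eps-s)A}g_s\,ds+\int_{T-\eps}^Te^{(T-s)A}g_s\,ds .
\]
Fix $\omega$. As $u$ varies, the third term stays in a compact set, and the last has norm at most $\eps C_F(1+\Theta(\omega))$. The set in (iii) is therefore totally bounded.
\end{proof}

\subsection{Costs and value functions}

For $\beta\ge0$, $T\ge0$ and a continuous function $f$ of linear growth, let
\[
J^{\beta,T}_f(x,u):=\E\Big[\int_0^Te^{-\beta s}\ell(X^{x,u}_s,u_s)\,ds+e^{-\beta T}f(X^{x,u}_T)\Big],\qquad
S^\beta_Tf(x):=\inf_{u\in\Uc}J^{\beta,T}_f(x,u).
\]
For $\beta>0$, let
\[
J^\beta(x,u):=\E\int_0^\infty e^{-\beta s}\ell(X^{x,u}_s,u_s)\,ds,\qquad v^\beta(x):=\inf_{u\in\Uc}J^\beta(x,u).
\]
By Lemma \ref{L:state}(ii), $J^\beta(\cdot,u)$ is $L$-Lipschitz. If $f$ is Lipschitz, so is $J^{\beta,T}_f(\cdot,u)$, uniformly in $u$. In particular
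\begin{equation}\label{lip}
|v^\beta|\le M_\ell/\beta,\qquad |v^\beta(x)-v^\beta(x')|\le L|x-x'| .
\end{equation}
Suppose that $x_n\to x$, that $u^n(\omega)\to u(\omega)$ in measure on bounded intervals for every $\omega$, and that $f_n\to f$ pointwise with a common Lipschitz constant. The continuity of $\Phi$ and dominated convergence give
\begin{equation}\label{cont}
J^{\beta,T}_{f_n}(x_n,u^n)\to J^{\beta,T}_f(x,u),\qquad J^\beta(x_n,u^n)\to J^\beta(x,u).
\end{equation}

For a \emph{deterministic} control $c$ on $[0,h]$ we write $j^{\beta,h}_f(y,c)$ for $J^{\beta,h}_f(y,c)$. The lower case letter indicates that random arguments are inserted after the expectation has been computed. For Lipschitz $f$, the function $j^{\beta,h}_f$ is continuous by \eqref{cont}.

\begin{Lemma}\label{L:freeze}
Let $f$ be Lipschitz, and let $u\in\Uc$ be such that its path on $[t,t+h)$ is $\Gc_t$-measurable. Then
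\begin{equation}\label{freeze}
\E\Big[\int_t^{t+h}e^{-\beta(s-t)}\ell(X^{x,u}_s,u_s)\,ds+e^{-\beta h}f(X^{x,u}_{t+h})\,\Big|\,\Gc_t\Big]=j^{\beta,h}_f(X^{x,u}_t,u_{t+\cdot}).
\end{equation}
\end{Lemma}

\begin{proof}
The process $W^{A,t}_s:=W^A_{t+s}-e^{sA}W^A_t=\int_t^{t+s}e^{(t+s-r)A}G\,dW^1_r$ is independent of $\Gc_t$ and has the law of $W^A$. By uniqueness, $X^{x,u}_{t+\cdot}=\Phi(X^{x,u}_t,u_{t+\cdot},W^{A,t})$ on $[0,h]$. The first two arguments are $\Gc_t$-measurable, so Fubini's theorem gives \eqref{freeze}.
\end{proof}

\section{Dynamic programming with step controls}\label{S:DP}

In this section we express the value functions through the one-step operator
\[
B^\beta_hf(x):=\inf_{b\in U}j^{\beta,h}_f(x,b),
\]
where $b$ is viewed as a constant control. This operator maps Lipschitz functions to Lipschitz functions and does not increase uniform distances. Let $\Uc_h$ be the set of controls that are constant on each interval $[ih,(i+1)h)$, $i\ge0$.

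\begin{Proposition}\label{P:DP}
Let $\beta\ge0$ and $T>0$, and let $f$ be Lipschitz.
\begin{itemize}
\item[\rm(i)] $(B^\beta_h)^nf(x)=\inf_{u\in\Uc_h}J^{\beta,nh}_f(x,u)$ for all $h>0$, $n\ge1$, $x\in H$.
\item[\rm(ii)] If $f_n\ge f$ and $f_n\to f$ pointwise with a common Lipschitz constant, then $(B^\beta_{T/n})^nf_n\to S^\beta_Tf$ pointwise.
\item[\rm(iii)] If $\beta>0$, then $v^\beta=S^\beta_Tv^\beta$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Put $g_i=(B^\beta_h)^{n-i}f$. For $u\in\Uc_h$, formula \eqref{freeze} and a telescoping sum give
\[
J^{\beta,nh}_f(x,u)-g_0(x)=\sum_{i=0}^{n-1}e^{-\beta ih}\,\E\big[j^{\beta,h}_{g_{i+1}}(X^{x,u}_{ih},u_{ih})-g_i(X^{x,u}_{ih})\big].
\]
Every term is nonnegative. Given $\eps>0$ and a dense sequence in $U$, let $b_i(y)$ be its first element $b$ such that $j^{\beta,h}_{g_{i+1}}(y,b)<g_i(y)+\eps$. This defines a Borel map $b_i$. The control defined recursively by $u_{ih}=b_i(X^{x,u}_{ih})$ makes every term at most $\eps$.

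(ii) By truncation and \eqref{cont}, the infima defining $S^\beta_Tf$ and $v^\beta$ may be taken over bounded controls. Let $u$ be bounded and $h=T/n$. Define $u^n\in\Uc_h$ to be $0$ on $[0,h)$ and $h^{-1}\int_{(i-1)h}^{ih}u_s\,ds$ on $[ih,(i+1)h)$ for $i\ge1$. Then $u^n(\omega)\to u(\omega)$ in $L^2$ of every bounded interval. By (i) and \eqref{cont},
\[
S^\beta_Tf(x)\le(B^\beta_{T/n})^nf_n(x)\le J^{\beta,T}_{f_n}(x,u^n)\longrightarrow J^{\beta,T}_f(x,u).
\]
Take the infimum over $u$.

(iii) Let $h=T/n$ and $w_n:=\inf_{u\in\Uc_h}J^\beta(\cdot,u)$. These functions are $L$-Lipschitz and satisfy $w_n\ge v^\beta$. The approximation just used shows that $w_n\to v^\beta$ pointwise. By (i),
\[
|w_n-(B^\beta_h)^m0|\le e^{-\beta mh}M_\ell/\beta\qquad\text{for all }m\ge1 .
\]
Hence $B^\beta_hw_n=w_n$. By (ii), $w_n=(B^\beta_{T/n})^nw_n\to S^\beta_Tv^\beta$.
\end{proof}

\begin{Remark}
The nearly optimal controls built in (i) are adapted to $W^1$ alone. Thus $v^\beta$, and $S^\beta_Tf$ for Lipschitz $f$, do not change if only such controls are admitted.
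\end{Remark}

\section{Constrained BSDEs and value functions}\label{S:BSDE}

In this section we prove existence and maximality for the constrained equation, with or without discount. Fix $(x,a)\in H\times U$ and put
\[
I_t:=a+RW^2_t,\qquad X_t:=X^{x,I}_t .
\]
The whole path of $I$ is $\Gc_0$-measurable, so Lemma \ref{L:freeze} applies to this control. For $\beta\ge0$ consider
\begin{equation}\label{BSDE}
Y_t=Y_T+\int_t^T\big(\ell(X_s,I_s)-\beta Y_s\big)\,ds-K_T+K_t-\int_t^TZ_s\,dW^1_s,\qquad 0\le t\le T .
\end{equation}

\begin{Definition}\label{D:sol}
A solution on $[0,T]$ is a triple $(Y,Z,K)$ of $(\Fc_t)$-predictable processes satisfying \eqref{BSDE} almost surely, where
\begin{itemize}
\item $Y$ is real and continuous, with $\sup_{t\le T}|Y_t|\in L^2(\Omega)$;
\item $Z\in L^2(\Omega\times[0,T];\Xi^*)$;
\item $K$ is continuous and nondecreasing, with $K_0=0$ and $K_T\in L^2(\Omega)$.
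\end{itemize}
A solution on $[0,\infty)$ is a triple whose restriction to each $[0,T]$ is a solution.
\end{Definition}

By uniqueness of the decomposition of a continuous semimartingale, $Y$ determines $Z$ and $K$.

\subsection{A submartingale characterization}

We use two textbook theorems (see \cite[Sections 1.4 and 3.4]{KS}). The first is the Doob--Meyer decomposition: under the usual conditions, a continuous submartingale on $[0,T]$ with integrable supremum of its absolute value is the sum of a martingale and a continuous adapted nondecreasing process starting from zero. The second is It\^o's representation theorem: a square integrable functional of a finite dimensional Brownian motion on $[0,T]$ is the sum of its mean and a stochastic integral with square integrable predictable integrand.

\begin{Lemma}\label{L:sub}
Let $Y$ be continuous and $(\Fc_t)$-adapted on $[0,T]$, with $\sup_{t\le T}|Y_t|\in L^2(\Omega)$. Then $Y$ is the first component of a solution of \eqref{BSDE} if and only if
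\begin{equation}\label{sub}
Y_t\le\E\Big[\int_t^{t+h}e^{-\beta(s-t)}\ell(X_s,I_s)\,ds+e^{-\beta h}Y_{t+h}\,\Big|\,\Gc_t\Big],\qquad 0\le t<t+h\le T .
\end{equation}
\end{Lemma}

\begin{proof}
Put $N_t=e^{-\beta t}Y_t+\int_0^te^{-\beta s}\ell(X_s,I_s)\,ds$. Condition \eqref{sub} says that $N$ is a $(\Gc_t)$-submartingale, while \eqref{BSDE} says that $dN_t=e^{-\beta t}(Z_t\,dW^1_t+dK_t)$. Since $W^1$ is a $(\Gc_t)$-Wiener process, \eqref{BSDE} implies \eqref{sub}. We prove the converse.

\smallskip\noindent{\bf Step 1.} Every $\xi\in L^2(\Gc_T)$ can be written as $\E[\xi|\Gc_0]+\int_0^T\tilde Z_s\,dW^1_s$, with $\tilde Z$ square integrable and $(\Gc_t)$-predictable. Indeed, the variables of this form make up a closed subspace. By It\^o's theorem this subspace contains the products $\xi_0\xi_1$, where $\xi_0$ is bounded and $\Gc_0$-measurable and $\xi_1$ is a bounded functional of finitely many coordinates of $W^1$ on $[0,T]$. These products are total in $L^2(\Gc_T)$. It follows that $t\mapsto\E[\xi|\Gc_t]$ is continuous in $L^2$, so $(\Gc_t)$ satisfies the usual conditions.

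\smallskip\noindent{\bf Step 2.} Let $N=N_0+M+\tilde K$ be the Doob--Meyer decomposition in $(\Gc_t)$, and let $N^*=\sup_{t\le T}|N_t|$. With $\tau=T\wedge\inf\{t:\tilde K_t\ge n\}$,
\[
\E\tilde K_\tau^2=2\,\E\int_0^\tau(\tilde K_\tau-\tilde K_s)\,d\tilde K_s
=2\,\E\int_0^\tau(N_\tau-N_s)\,d\tilde K_s\le4\|N^*\|\,\|\tilde K_\tau\| .
\]
Letting $n\to\infty$ gives $\tilde K_T\in L^2(\Omega)$. Hence $M_T\in L^2(\Omega)$, and $M=\int_0^\cdot\tilde Z_s\,dW^1_s$ by Step 1.

\smallskip\noindent{\bf Step 3.} It remains to check that $\tilde Z$ and $\tilde K$ are adapted to $(\Fc_t)$. For $e$ in an orthonormal basis of $\Xi$, the integral $\int_0^t\tilde Z_se\,ds$ is the quadratic covariation of $N$ and $\langle W^1,e\rangle$ on $[0,t]$. It is a limit in probability of sums of products of increments of two $(\Fc_t)$-adapted processes, so it is $\Fc_t$-measurable. Taking left derivatives in $t$, we get an $(\Fc_t)$-predictable version of $\tilde Z$. Then $M$ and $\tilde K=N-N_0-M$ are $(\Fc_t)$-adapted. Set $Z_t=e^{\beta t}\tilde Z_t$ and $K_t=\int_0^te^{\beta s}\,d\tilde K_s$.
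\end{proof}

\subsection{Existence and maximality}

\begin{Proposition}\label{P:BSDE}
Let $\beta\ge0$ and let $f$ be Lipschitz.
\begin{itemize}
\item[\rm(i)] If $f\le S^\beta_hf$ for all $h>0$, then $f(X)$ is the first component of a solution of \eqref{BSDE} on $[0,\infty)$.
\item[\rm(ii)] If $(Y,Z,K)$ solves \eqref{BSDE} on $[0,T]$ and $Y_T\le f(X_T)$, then $Y_t\le S^\beta_{T-t}f(X_t)$ a.s.\ for every $t\in[0,T]$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) By Lemma \ref{L:state}(i), $Y=f(X)$ has the integrability required in Lemma \ref{L:sub}. By \eqref{freeze}, the right-hand side of \eqref{sub} equals
\[
j^{\beta,h}_f(X_t,I_{t+\cdot})\ge S^\beta_hf(X_t)\ge f(X_t).
\]
So there is a solution on each $[0,T]$. These solutions are consistent because $Y$ determines $Z$ and $K$.

(ii) We proceed in three steps.

\smallskip\noindent{\bf Step 1.} \emph{The law $\nu$ of $(RW^2_s)_{s\le h}$ on $L^2(0,h;U)$ charges every open ball.} It is a centered Gaussian measure. Since $R$ has dense range, $R^*$ is injective, and for $\varphi\ne0$ in $L^2(0,h;U)$ we have
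\[
\E\Big(\int_0^h\langle\varphi_s,RW^2_s\rangle\,ds\Big)^2=\int_0^h\Big|R^*\!\int_r^h\varphi_s\,ds\Big|^2dr>0 .
\]
In an eigenbasis of the covariance, the coordinates are therefore independent nondegenerate Gaussian variables. Given a ball, take $m$ so large that, beyond the first $m$ coordinates, its center is small and the sample is small with positive probability. The first $m$ coordinates are independent of the rest and have an everywhere positive density. The claim follows.

\smallskip\noindent{\bf Step 2.} \emph{If $g$ is Lipschitz and $Y_{r+h}\le g(X_{r+h})$, then $Y_r\le B^\beta_hg(X_r)$.} By \eqref{sub} and \eqref{freeze},
\[
Y_r\le j^{\beta,h}_g(X_r,I_r+\Delta)\quad\text{a.s.},\qquad\text{where }\Delta_s:=R(W^2_{r+s}-W^2_r).
\]
The triple $(Y_r,X_r,I_r)$ is $\Fc_r$-measurable, while $\Delta$ is independent of $\Fc_r$ and has law $\nu$. By Fubini's theorem, for almost every $\omega$,
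\[
Y_r(\omega)\le j^{\beta,h}_g\big(X_r(\omega),I_r(\omega)+c\big)\qquad\text{for $\nu$-almost every }c .
\]
The right-hand side is continuous in $c\in L^2(0,h;U)$. By Step 1 the inequality holds for \emph{every} $c$. Take the constant $c=b-I_r(\omega)$ and minimize over $b\in U$.

\smallskip\noindent{\bf Step 3.} Let $t<T$. Applying Step 2 $n$ times with $h=(T-t)/n$ gives $Y_t\le(B^\beta_h)^nf(X_t)$. Let $n\to\infty$ and use Proposition \ref{P:DP}(ii) with $f_n=f$.
\end{proof}

We can now identify the discounted solutions that appear in the main theorem.

\begin{Proposition}\label{P:disc}
For $\beta>0$, equation \eqref{BSDE} has a solution $(Y^\beta,Z^\beta,K^\beta)$ on $[0,\infty)$ with $Y^\beta=v^\beta(X)$. It is maximal among the solutions on $[0,\infty)$ whose first component is bounded.
\end{Proposition}

\begin{proof}
Existence follows from \eqref{lip} and Propositions \ref{P:DP}(iii) and \ref{P:BSDE}(i). If $(Y,Z,K)$ is a solution with $|Y|\le C$, Proposition \ref{P:BSDE}(ii) with $f\equiv C$ gives
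\[
Y_t\le v^\beta(X_t)+e^{-\beta(T-t)}(C+M_\ell/\beta).
\]
Let $T\to\infty$.
\end{proof}

\section{The vanishing discount limit and the ergodic BSDE}\label{S:ergodic}

We come to the main result. Put $\hat v^\beta:=v^\beta-v^\beta(0)$. By \eqref{lip}, these functions are $L$-Lipschitz and vanish at $0$, and $|\beta v^\beta(0)|\le M_\ell$. Since $H$ is separable, a diagonal argument extracts from any sequence of discounts tending to zero a subsequence $(\beta_k)$ such that
\begin{equation}\label{limit}
\hat v^{\beta_k}(x)\to\hat v(x)\quad\text{for all }x\in H,\qquad\beta_kv^{\beta_k}(0)\to\lambda .
\end{equation}
The limit $\hat v$ is $L$-Lipschitz, and the convergence is uniform on compact sets. With $X$ and $I$ as in Section \ref{S:BSDE}, the ergodic BSDE is
\begin{equation}\label{EBSDE}
Y_t=Y_T+\int_t^T\big(\ell(X_s,I_s)-\lambda\big)\,ds-K_T+K_t-\int_t^TZ_s\,dW^1_s,\qquad0\le t\le T .
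\end{equation}
This is \eqref{BSDE} with $\beta=0$ and $\ell$ replaced by $\ell-\lambda$, and solutions are understood as in Definition \ref{D:sol}. The next theorem contains Theorems 5.1 and 5.2 of \cite{CGT}.

\begin{Theorem}\label{T:main}
Assume {\bf(A.1)}--{\bf(A.8)}. Let $\beta_k\to0$ be any sequence satisfying \eqref{limit}, and let $(x,a)\in H\times U$.
\begin{itemize}
\item[\rm(i)] For every $T>0$,
\[
\hat v(x)=\inf_{u\in\Uc}\E\Big[\int_0^T\big(\ell(X^{x,u}_s,u_s)-\lambda\big)\,ds+\hat v(X^{x,u}_T)\Big].
\]
\item[\rm(ii)] Equation \eqref{EBSDE} has a solution $(\hat Y,\hat Z,\hat K)$ on $[0,\infty)$ with $\hat Y=\hat v(X)$.
\item[\rm(iii)] This solution is maximal: if $(Y,Z,K)$ solves \eqref{EBSDE} on some $[0,T]$ and $Y_T=\hat v(X_T)$, then almost surely $Y_t\le\hat Y_t$ for all $t\in[0,T]$.
\item[\rm(iv)] For every $T>0$, $Z^{\beta_k}\to\hat Z$ in $L^2(\Omega\times[0,T];\Xi^*)$ and $K^{\beta_k}_T\to\hat K_T$ in $L^2(\Omega)$.
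\end{itemize}
\end{Theorem}

\begin{proof}
Put $g_k:=\hat v^{\beta_k}-\hat v$. Then $|g_k(y)|\le2L|y|$, and $g_k\to0$ uniformly on compact sets. Let $\Theta$ be as in Lemma \ref{L:state}.

\smallskip\noindent\emph{Proof of {\rm(i)}.} By Proposition \ref{P:DP}(iii), $\hat v^{\beta_k}(x)$ is the infimum over $u$ of $J^{\beta_k,T}_{v^{\beta_k}}(x,u)-v^{\beta_k}(0)$. It suffices to show that this cost converges to $J^{0,T}_{\hat v}(x,u)-\lambda T$ uniformly in $u$. The absolute value of their difference is at most
\[
\beta_kT\,(M_\ell T+L\,\E\Theta)+\big|\lambda T-(1-e^{-\beta_kT})v^{\beta_k}(0)\big|+\E|g_k(X^{x,u}_T)| .
\]
The first two terms do not depend on $u$ and tend to zero. For the last, take any sequence $(u^k)$ in $\Uc$. By Lemma \ref{L:state}(iii), $g_k(X^{x,u^k}_T(\omega))\to0$ for every $\omega$. These variables are dominated by $2L\Theta$, so $\E|g_k(X^{x,u^k}_T)|\to0$. This proves uniform convergence.

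\smallskip\noindent\emph{Proof of {\rm(ii)} and {\rm(iii)}.} Replace $\ell$ by $\ell-\lambda$, which still satisfies ({\bf A.6}). Then (i), valid for all $x$ and $T$, reads $S^0_T\hat v=\hat v$. Parts (i) and (ii) of Proposition \ref{P:BSDE}, with $\beta=0$ and $f=\hat v$, give existence and maximality. The inequality holds for all $t$ simultaneously because the paths are continuous.

\smallskip\noindent\emph{Proof of {\rm(iv)}.} Subtracting \eqref{EBSDE} from \eqref{BSDE} gives
\[
D^k_t:=K^{\beta_k}_t-\hat K_t+\int_0^t(Z^{\beta_k}_s-\hat Z_s)\,dW^1_s
=g_k(X_t)-g_k(x)-\int_0^t\big(\beta_kv^{\beta_k}(X_s)-\lambda\big)\,ds .
\]
Each path of $X$ on $[0,T]$ has compact range, and $|\beta_kv^{\beta_k}(X_s)-\lambda|\le\beta_kL\Theta+|\beta_kv^{\beta_k}(0)-\lambda|$. By dominated convergence, $\eps_k:=\|\sup_{t\le T}|D^k_t|\|\to0$. Let $z_k$ be the norm of $Z^{\beta_k}-\hat Z$ in $L^2(\Omega\times[0,T];\Xi^*)$. Then $\|K^{\beta_k}_T-\hat K_T\|\le\eps_k+z_k$, and It\^o's formula yields
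\[
z_k^2=\E|D^k_T|^2-2\,\E\int_0^TD^k_s\,d(K^{\beta_k}_s-\hat K_s)\le\eps_k^2+2\eps_k\big(2\|\hat K_T\|+\eps_k+z_k\big).
\]
Hence $z_k\to0$, and both convergences follow.
\end{proof}

\begin{Remark}
Analyticity and ({\bf A.3}) were used only to make $e^{tA}$ compact for $t>0$. Compactness itself was used only in the proof of Theorem \ref{T:main}(i). The injectivity of $R$ was not used.
\end{Remark}

\section{Long-time asymptotics and the ergodic control problem}\label{S:long}

In this last section we deduce from Theorem \ref{T:main}(i) the long-time behavior of $v^T:=S^0_T\phi$, which is Theorem 6.1 of \cite{CGT}. We also identify $\lambda$ as the optimal ergodic cost. We need a bound on the state that is uniform in time.

\begin{Lemma}\label{L:moment}
There is a constant $\kappa$ such that $\E|X^{x,u}_t|\le\kappa(1+|x|)$ for all $x\in H$, $u\in\Uc$, $t\ge0$.
\end{Lemma}

\begin{proof}
Let $\zeta_t=\int_0^te^{(t-s)(A-\mu)}G\,dW^1_s$, the continuous mild solution of $d\zeta=(A\zeta-\mu\zeta)\,dt+G\,dW^1$ starting from $0$. Since $|e^{sA}G|_{L_2}$ is nonincreasing in $s$,
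\[
\sup_{t\ge0}\E|\zeta_t|^2\le\int_0^\infty e^{-2\mu s}|e^{sA}G|^2_{L_2}\,ds<\infty .
\]
Apply \eqref{energy} with $\theta=\mu$ to $\eta=X^{x,u}-\zeta$, for which $g=F(\eta+\zeta,u)+\mu\zeta$. With $q=C_F+(C_F+\mu)|\zeta|$ we have $2\langle g,\eta\rangle+\mu|\eta|^2\le-\mu|\eta|^2+2q|\eta|\le q^2/\mu$. Therefore $\E|\eta_t|^2\le|x|^2+\mu^{-2}\sup_s\E q_s^2$.
\end{proof}

\begin{Theorem}\label{T:long}
There is a constant $C$ such that
\[
|v^T(x)-\hat v(x)-\lambda T|\le C(1+|x|)\qquad\text{for all }x\in H,\ T>0 .
\]
In particular $v^T(x)/T\to\lambda$, and $\lambda$ does not depend on the sequence in \eqref{limit}.
\end{Theorem}

\begin{proof}
By Theorem \ref{T:main}(i), the left-hand side equals $|S^0_T\phi(x)-S^0_T\hat v(x)|$, which is at most $\sup_u\E|(\phi-\hat v)(X^{x,u}_T)|$. Both functions have linear growth, so Lemma \ref{L:moment} applies.
\end{proof}

In \cite[Proposition 6.1]{CGT} the following equality is obtained assuming that some control satisfies the martingale optimality principle. That assumption is not needed.

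\begin{Proposition}
For every $x\in H$,
\[
\lambda=\inf_{u\in\Uc}\liminf_{T\to\infty}\frac1T\,\E\int_0^T\ell(X^{x,u}_s,u_s)\,ds .
\]
\end{Proposition}

\begin{proof}
Theorem \ref{T:long} with $\phi=0$ shows that $\lambda$ is at most the infimum. Conversely, fix $\tau>0$. By the same theorem and Proposition \ref{P:DP}, there is a feedback step control whose cost on $[0,\tau]$, starting from $0$, is at most $\lambda\tau+C+1$. This control is a nonanticipating measurable function of $W^A$. Define $u$ on each interval $[k\tau,(k+1)\tau)$ as the same function of the shifted process $W^{A,k\tau}$ from Lemma \ref{L:freeze}.

If the state were reset to $0$ at time $k\tau$, the expected cost on this interval would again be at most $\lambda\tau+C+1$. By Lemmas \ref{L:state}(ii) and \ref{L:moment}, the true expected cost exceeds it by at most $L\,\E|X^{x,u}_{k\tau}|\le L\kappa(1+|x|)$. The long-run average cost of $u$ is thus at most $\lambda+(C+1+L\kappa(1+|x|))/\tau$. Let $\tau\to\infty$.
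\end{proof}

\end{document}
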